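\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Hit}{\mathrm{Hit}}

\begin{document}

\title[Geometric means and domination]{Geometric means and domination\\ for Hitchin representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gupta recently proved, as conjectured by Lee-Zhang and by Tholozan, that every Hitchin representation of a closed surface group dominates a symplectic or split orthogonal Hitchin representation in the Hilbert length spectrum. We give a short proof that constructs the dominated representation explicitly. It takes geometric means of the parameters of one totally positive matrix per ideal triangle, and compares lengths by the Cauchy-Schwarz inequality. No parametrization of the Hitchin component, properness result or fixed-point theorem is needed.
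\end{abstract}

\maketitle

\section{Introduction}

Fix a closed oriented surface $S$ of genus at least two, with fundamental group $\Gamma$, and an integer $n\geq 3$. A representation $\Gamma\to\PSL_n(\R)$ is \emph{$n$-Fuchsian} if it is the holonomy of a hyperbolic metric followed by the irreducible representation $\iota:\PSL_2(\R)\to\PSL_n(\R)$. It is \emph{Hitchin} if it can be deformed continuously to an $n$-Fuchsian one. The conjugacy classes of Hitchin representations form the Hitchin component $\Hit_n(S)$. Put $m=\lfloor n/2\rfloor$ and
$$H_n=\begin{cases}\mathrm{PSp}_{2m}(\R)& n \text{ even},\\ \mathrm{PSO}(m,m+1)& n\text{ odd},\end{cases}$$
and write $\Hit_n(S)'$ for the classes in $\Hit_n(S)$ that have a representative with image in $H_n$. If $\varrho$ denotes the spectral radius, the \emph{Hilbert length} of $\gamma\in\Gamma$ is
$$\ell^H_\rho(\gamma)=\log\varrho(\rho(\gamma))+\log\varrho(\rho(\gamma)^{-1}),$$
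the logarithm of the ratio of the extreme eigenvalues of $\rho(\gamma)$.

\medskip

\noindent The purpose of this note is to give an elementary proof of:

\begin{thm}[Gupta {\cite[Theorem 1.1]{Gup}}]\label{thm:main}
For every $\rho\in\Hit_n(S)$ there exists $j\in\Hit_n(S)'$ such that $\ell^H_j(\gamma)\leq\ell^H_\rho(\gamma)$ for all $\gamma\in\Gamma$.
\end{thm}

Tholozan \cite{Tho} proved the case $n=3$, in a stronger form, and the general statement was conjectured by him and by Lee-Zhang \cite[Conjecture 3.6]{LZ}. The only earlier proof we know for $n\geq 4$ is Gupta's. He shows that Hilbert lengths are convex in the Bonahon-Dreyer coordinates \cite{BD17}, using the slithering maps of Maloni-Martone-Mazzoli-Zhang \cite{MMMZ} and the monodromy formulas of Barman-Gupta \cite{BG1,BG2}. A properness result of Lee-Zhang then makes the set of dominated representations compact, and $j$ is found in that set by Brouwer's theorem, as a fixed point of the contragredient involution.

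\medskip

We construct $j$ directly, and obtain an inequality between matrices. Let $\lVert g\rVert$ be the largest absolute value of an entry of a determinant-one representative of $g\in\PSL_n(\R)$.

\begin{thm}\label{thm:norm}
Let $\rho$ be a Hitchin representation. There is a Hitchin representation $j$ with image in $H_n$ such that, after conjugating $\rho$ in $\PGL_n(\R)$,
$$\lVert j(\gamma)\rVert^2\leq\lVert\rho(\gamma)\rVert\,\lVert\rho(\gamma)^{-1}\rVert\qquad\text{for all }\gamma\in\Gamma.$$
\end{thm}

Theorem \ref{thm:main} follows by applying this to powers of $\gamma$. Our only substantial inputs are the positivity of the limit map of $\rho$ and the factorization of totally positive matrices into elementary ones; both are stated in \S2.

The strategy is as follows. Cut $S$ into ideal triangles that spiral around one closed geodesic. The three flags of each triangle are encoded by a totally positive unipotent matrix $u$. In a suitable factorization of $u$, the contragredient involution acts on blocks of at most three parameters. Taking geometric means then gives a self-dual matrix $\hat u$ whose minors are controlled by those of $u$ (\S3). In \S4 we reassemble the triangles with $\hat u$ in place of $u$. The control survives because it is stable under products of nonnegative matrices. The resulting representation is Hitchin because it varies continuously with $\rho$, and is $n$-Fuchsian when $\rho$ is.

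We do not reprove the two other theorems of \cite{Gup}, on convexity and on translation lengths.

\medskip

\noindent\textbf{Acknowledgements.} Two ideas are taken from \cite{Gup}. One is to compare lengths through the log-convexity of sums of positive monomials, a principle that goes back to Kingman \cite{Kin}. The other is to take a geometric mean twice, as is done in \cite[Proposition 6.1]{Gup} for $n=3$ on a punctured surface. Writing holonomy as a product of nonnegative matrices is due to Fock-Goncharov \cite{FG}, and was applied to domination in \cite{BG1,BG2}. Infinite products along spiralling leaves are familiar from \cite{BD14,BD17}. Reduced words adapted to a diagram automorphism are a standard device in total positivity, see \cite{Lus}. What we add is the explicit symmetrization of a triangle for every $n$, and its use on a closed surface.

\section{Preliminaries}

\subsection{Totally positive matrices}
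We write elements of $\PGL_n(\R)$ as matrices of determinant $\pm1$, up to sign. Let $U$ and $U^-$ be the upper and lower unipotent subgroups, and $A$ the group of positive diagonal matrices of determinant one. Let $E_i(t)\in U$ be the identity matrix with an extra entry $t$ in position $(i,i+1)$. Define $w\in\mathrm{SO}(n)$ by $we_k=(-1)^{k-1}e_{n+1-k}$, so that $w^2=\pm I$, and put
$$g^*=w\,(g^{-1})^T w^{-1}.$$
This is an involutive automorphism that fixes $w$, preserves $U$, $U^-$ and $A$, and commutes with transposition. It satisfies
\begin{equation}\label{eq:star}
g^{-1}=w^{-1}(g^*)^Tw,\qquad E_i(t)^*=E_{n-i}(t).
\end{equation}
Its fixed group $H\subset\SL_n(\R)$ is the stabilizer of the bilinear form with matrix $w$, and we realize $H_n$ as the image of $H$ in $\PSL_n(\R)$.

By Jacobi's formula for the minors of an inverse, every minor $\Delta$ has a dual minor $\Delta^*$ with $\Delta(g^*)=\Delta^*(g)$ on $\SL_n(\R)$. It is obtained by replacing each of the two index sets $J$ by $\{n+1-i: i\notin J\}$. The \emph{corner minor} $\Delta_k$ uses the first $k$ rows and the last $k$ columns; note that $\Delta_k^*=\Delta_{n-k}$.

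A matrix in $U$ is \emph{totally positive} if every minor that is not identically zero on $U$ is positive at it. Such matrices form a semigroup $U_{>0}$, which is preserved by $*$ and by conjugation by $A$.

\begin{thm}[\cite{Lus}, \cite{BFZ}]\label{thm:lus}
Let $\kappa=n(n-1)/2$, and let $s_{i_1}\cdots s_{i_\kappa}$ be a product of adjacent transpositions $s_i=(i\ \,i+1)$ that equals the permutation $i\mapsto n+1-i$. Then
$$t\longmapsto E(t)=E_{i_1}(t_1)\cdots E_{i_\kappa}(t_\kappa)$$
is a homeomorphism from $\R_{>0}^\kappa$ onto $U_{>0}$.
\end{thm}

\subsection{Frames}\label{ss:frames}
Let $\iota$ be the action on binary forms of degree $n-1$, in the basis $e_i=\binom{n-1}{i-1}^{1/2}X^{n-i}Y^{i-1}$. It commutes with transposition and sends $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ to $w$, so its image lies in $H_n$. Let $\rho$ be a Hitchin representation. We realize $\Gamma$ as a lattice in $\PSL_2(\R)$ in such a way that $\rho$ is a deformation of $\iota|_\Gamma$. Orient $\partial\mathbb{H}^2$ so that $(\infty,0,1)$ is cyclically ordered. Let $F^+$ be the flag with subspaces $\langle e_1,\dots,e_k\rangle$, and let $F^-=wF^+$.

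\begin{thm}[{\cite[Theorems 1.4 and 1.5]{Lab}, \cite[Theorem 1.15]{FG}}]\label{thm:pos}
For $\gamma\neq1$ the eigenvalues of $\rho(\gamma)$ have distinct moduli. There is a $\rho$-equivariant map $\xi$ from $\partial\mathbb{H}^2$ to the complete flags of $\R^n$ that sends the attracting point of each $\gamma\neq 1$ to the attracting flag of $\rho(\gamma)$, and that is positive: for every cyclically ordered quadruple $(x,y,z,z')$ there are $f\in\PGL_n(\R)$ and $u,u'\in U_{>0}$ with
\begin{equation}\label{eq:pos}
\bigl(\xi(x),\xi(y),\xi(z),\xi(z')\bigr)=f\cdot(F^+,F^-,uF^-,uu'F^-).
\end{equation}
\end{thm}

\begin{defn}
A \emph{frame} of an oriented geodesic $(x,y)$ is an $f\in\PGL_n(\R)$ such that $fF^+=\xi(x)$, $fF^-=\xi(y)$, and the line of the flag $f^{-1}\xi(z)$ is spanned by a positive vector whenever $(x,y,z)$ is cyclically ordered.
\end{defn}

The first two conditions determine $f$ up to a diagonal matrix, and the third, for a single $z$, fixes the signs. The line of $uF^-$ is spanned by the last column of $u$, so by \eqref{eq:pos} any two choices of $z$ give the same signs. Hence frames exist, those of $(x,y)$ form one coset $fA$, and the third condition need only be checked for one $z$.

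We say that $(x',y')$ is \emph{ahead} of $(x,y)$ if $(x,y,y',x')$ is cyclically ordered, where $x'=x$ or $y'=y$ is allowed.

\begin{lem}\label{lem:frames}
Let $f$ be a frame of $(x,y)$.
\begin{itemize}
\item[(i)] The element $fw$ is a frame of $(y,x)$.
\item[(ii)] If $(x,y,z)$ is cyclically ordered, then $(x,z)$ has a frame $fu$ and $(z,y)$ has a frame $fv$, with $u$ and $v^T$ in $U_{>0}$.
\item[(iii)] If $f'$ is a frame of a geodesic ahead of $(x,y)$, then $g=f^{-1}f'$ has a representative such that $g$ and $g^*$ have nonnegative entries.
\end{itemize}
\end{lem}

\begin{proof}
In \eqref{eq:pos}, $f$ is a frame of $(x,y)$ and $fu$ is a frame of $(x,z)$. Since $A$ normalizes $U_{>0}$, this proves the first half of (ii). It also shows that every frame of $(x,z)$ arises in this way.

For (i), take $z$ with $(x,z,y)$ cyclically ordered. By the above, $fu^{-1}$ is a frame of $(x,z)$ for some $u\in U_{>0}$. By \eqref{eq:star},
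$$(fw)^{-1}\xi(z)=w^{-1}u^{-1}wF^+=(u^*)^TF^+,$$
and the first column of $(u^*)^T$ is positive. So $fw$ is a frame of $(y,x)$.

For the second half of (ii), the triple $(y,z,x)$ is cyclically ordered, so $fwu_1^{-1}$ is a frame of $(y,z)$ for some $u_1\in U_{>0}$. By (i), $fwu_1^{-1}w^{-1}=f(u_1^*)^T$ is a frame of $(z,y)$.

For (iii), apply (ii) to pass from $(x,y)$ to $(x,y')$ and then to $(x',y')$. This writes $g$ as a product of elements of $U_{>0}$, $U_{>0}^T$ and $A$, and $*$ preserves each of these sets.
\end{proof}

\subsection{A spiralling triangulation}\label{ss:lam}
Choose a simple closed geodesic $c$ on $S$, and cut $S\setminus c$ into finitely many ideal triangles whose sides spiral towards $c$. Lift this picture to $\mathbb{H}^2$. We call the lifts of $c$ \emph{axes}; a \emph{leaf} is an axis or a side of a triangle. Every endpoint of a leaf is an endpoint of an axis. We use the following standard features of the picture.
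\begin{itemize}
\item[(L1)] In each component of the complement of the axes, the triangles are glued in the pattern of a tree. The components are glued along the axes in the pattern of a tree.
\item[(L2)] On either side of an axis, the leaves asymptotic to it form a \emph{fan}. This means that for one orientation $(x,y)$ of the axis they are $L_k=(x,y_k)$, $k\in\mathbb{Z}$, where $L_{k-1}$ and $L_k$ are sides of a triangle and $y_k\to y$ as $k\to+\infty$. The generator $\gamma$ of the stabilizer of the axis that has attracting point $y$ satisfies $\gamma L_k=L_{k+p}$ for some $p\geq1$.
\item[(L3)] Any two distinct leaves are joined by a finite sequence of leaves, each separating the earlier ones from the later ones. In this sequence, two consecutive leaves are either sides of a triangle, or an axis and a leaf in one of its two fans.
\end{itemize}
For (L3), note that a geodesic arc joining the two leaves meets finitely many axes, and that the leaves it crosses accumulate only along the fans of those axes.

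\section{Symmetrizing a triangle}

For $a\in A$ let $\hat a=(aa^*)^{1/2}\in H$; its entries are $\hat a_i=\sqrt{a_i/a_{n+1-i}}$. Together with $\hat w=w$, this defines a homomorphism $\nu\mapsto\hat\nu$ from the subgroup $N=A\cup Aw$ of $\PSL_n(\R)$ to $H_n$.

\begin{defn}
We write $h\preceq g$ if $h\in H$ and $(h_{ik})^2\leq\lvert g_{ik}\,(g^*)_{ik}\rvert$ for all $i,k$.
\end{defn}

This relation ignores the signs of $h$ and $g$, so it makes sense for projective classes. It is clearly preserved under limits.

\begin{lem}\label{lem:order}
\leavevmode
\begin{itemize}
\item[(i)] If $h\preceq g$, then $h^{-1}\preceq g^{-1}$, and $\hat\nu_1h\hat\nu_2\preceq\nu_1g\nu_2$ for all $\nu_1,\nu_2\in N$.
\item[(ii)] If $h\preceq g$ and $h'\preceq g'$, and $g,g^*,g',g'^*$ have nonnegative entries, then $hh'\preceq gg'$.
\end{itemize}
\end{lem}

\begin{proof}
Multiplication by $w$ permutes entries up to sign. Multiplication by $a\in A$ scales both sides of each inequality by the same factor $\hat a_i^2=a_ia_i^*$. The statement on inverses then follows from \eqref{eq:star}. Part (ii) is the Cauchy-Schwarz inequality:
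$$\lvert(hh')_{ik}\rvert\leq\sum_l\sqrt{g_{il}\,g'_{lk}}\,\sqrt{g^*_{il}\,g'^*_{lk}}\leq\sqrt{(gg')_{ik}\,(gg')^*_{ik}}.\qedhere$$
\end{proof}

\noindent The heart of the construction is the next lemma.

\begin{lem}\label{lem:fold}
There is a continuous retraction $u\mapsto\hat u$ of $U_{>0}$ onto $U_{>0}\cap H$ such that
\begin{equation}\label{eq:minor}
\Delta(\hat u)^2\leq\Delta(u)\,\Delta(u^*)
\end{equation}
for every minor $\Delta$, with equality for the corner minors. In particular $\hat u\preceq u$.
\end{lem}

\begin{proof}
Put $\tau_i=s_is_{n-i}$ for $i<m$. Put $\tau_m=s_m$ if $n$ is even, and $\tau_m=s_ms_{m+1}s_m$ if $n$ is odd. The product $\tau_1\cdots\tau_m$ is the $2m$-cycle
$$1\mapsto2\mapsto\dots\mapsto m\mapsto n\mapsto n-1\mapsto\dots\mapsto n+1-m\mapsto1.$$
So $(\tau_1\cdots\tau_m)^m$ is the permutation $i\mapsto n+1-i$. This word has $n(n-1)/2$ letters, and we use it in Theorem \ref{thm:lus}. The parameters fall into blocks, one for each factor $\tau_i$.

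By \eqref{eq:star} we have $E(t)^*=E(t^*)$, where $t^*$ is computed block by block. A single parameter is unchanged. In a block of two, the two factors commute and the parameters are exchanged. In a block of three, multiplying $3\times3$ matrices gives
$$(\alpha,\beta,\delta)^*=\Bigl(\frac{\beta\delta}{\alpha+\delta},\ \alpha+\delta,\ \frac{\alpha\beta}{\alpha+\delta}\Bigr).$$
Define $\mu:U_{>0}\to U_{>0}$ by $\mu(E(t))=E(\sqrt{t\,t^*})$, the geometric mean being taken coordinatewise, and set
$$\hat u=\mu(\mu(u)).$$
One application of $\mu$ makes the blocks of size one or two $*$-invariant, and puts each block of three in the form $(\alpha,\beta,\alpha)$. Since $(\alpha,\beta,\alpha)^*=(\beta/2,2\alpha,\beta/2)$, the second application puts it in the form $(\alpha',2\alpha',\alpha')$, which is $*$-invariant. Thus $\hat u\in H$. Clearly $\mu$ is continuous and fixes $U_{>0}\cap H$ pointwise.

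The minors of $E_i(t_l)$ are $0$, $1$ or $t_l$. By the Cauchy-Binet formula, $\Delta(E(t))$ is therefore a polynomial in $t$ with nonnegative coefficients, and the Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:mu}
\Delta(\mu(u))^2\leq\Delta(u)\,\Delta(u^*).
\end{equation}
Equality holds if the polynomial is a monomial. This is well known to be the case for corner minors (see \cite{BFZ}), for the following reason. Let $B^-\subset \SL_n(\mathbb{C})$ be the lower triangular group. For complex $t_l\neq0$ we have $E_i(t_l)\in B^-s_iB^-$, and our word is reduced, so $E(t)\in B^-wB^-$ for all $t\in(\mathbb{C}^*)^\kappa$. Corner minors do not vanish on $B^-wB^-$, and a polynomial without zeros on $(\mathbb{C}^*)^\kappa$ is a monomial.

Finally, the right side of \eqref{eq:mu} is the same for $\Delta$ and for $\Delta^*$. Applying \eqref{eq:mu} first to $\mu(u)$ and then to $u$, we obtain
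$$\Delta(\hat u)^2\leq\Delta(\mu(u))\,\Delta^*(\mu(u))\leq\Delta(u)\,\Delta(u^*),$$
with equalities if $\Delta$, and hence $\Delta^*$, is a corner minor.
\end{proof}

The matrix $u$ will describe one corner of a triangle. The other two corners are the unipotent factors in the Gauss decomposition of $uw$, and they are controlled as well.

\begin{cor}\label{cor:gauss}
For $u\in U_{>0}$ there are unique decompositions
$$uw=v\,a\,r,\qquad\hat uw=v'a'r'$$
in $U^-AU$. They satisfy $a'=\hat a$, $v'\preceq v$ and $r'\preceq r$.
\end{cor}

\begin{proof}
The $k$-th leading principal minor of $uw$ is $\Delta_k(u)>0$, so the decompositions exist and are unique. Writing $[k]=\{1,\dots,k\}$ and $\Delta_0=1$, the usual formulas of Gaussian elimination read, for $i>k$,
$$a_k=\frac{\Delta_k(u)}{\Delta_{k-1}(u)},\qquad v_{ik}=\frac{\det(uw)_{[k-1]\cup\{i\},\,[k]}}{\Delta_k(u)},\qquad r_{ki}=\frac{\det(uw)_{[k],\,[k-1]\cup\{i\}}}{\Delta_k(u)}.$$
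Each numerator is, up to sign, a minor of $u$. The decomposition of $u^*w$ is $v^*a^*r^*$. So the same formulas evaluated at $u^*$ give the entries of $a^*,v^*,r^*$, and uniqueness shows that $v',a',r'\in H$. Now apply \eqref{eq:minor}, which is an equality for all the denominators and for the numerator of $a_k$.
\end{proof}

\section{Proof of Theorem \ref{thm:norm}}

Let $\mathcal{F}\subset\PGL_n(\R)$ be the set of frames of all leaves, with both orientations. A frame determines its oriented leaf, since $\xi$ is injective. The group $\rho(\Gamma)$ acts on $\mathcal{F}$ on the left. By Lemma \ref{lem:frames}(i), the group $N$ acts on the right, simply transitively on the frames of each leaf.

Label the vertices of each triangle $P$ as $(x,y,z)$, in cyclic order and $\Gamma$-equivariantly. Let $f_P$ be the unique frame of $(x,y)$ that sends the positive vector $\iota\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)e_n$ into the line of $\xi(z)$. By Lemma \ref{lem:frames}(ii), the sides $(x,z)$ and $(z,y)$ have frames $f_Pu_P$ and $f_Pv_P$, with $u_P\in U_{>0}$ and $v_P\in U^-$. Note that
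\begin{equation}\label{eq:equiv}
f_{\gamma P}=\rho(\gamma)f_P,\qquad u_{\gamma P}=u_P\qquad\text{for all }\gamma\in\Gamma.
\end{equation}
Both $u_PwF^+$ and $v_PF^+$ equal $f_P^{-1}\xi(z)$, so $v_P$ is the first Gauss factor of $u_Pw$. Following Corollary \ref{cor:gauss}, we write
$$u_Pw=v_P\,a_P\,r_P,\qquad\hat u_Pw=v_P'\,\hat a_P\,r_P'.$$

\medskip

\noindent We obtain $j$ from a map $\phi:\mathcal{F}\to H_n$ that obeys three rules:
\begin{itemize}
\item[(R1)] $\phi(f\nu)=\phi(f)\hat\nu$ for all $\nu\in N$.
\item[(R2)] $\phi(f_Pu_P)=\phi(f_P)\hat u_P$ and $\phi(f_Pv_P)=\phi(f_P)v_P'$ for every triangle $P$.
\item[(R3)] $\phi(f)=\lim_{k\to+\infty}\phi(f_k)$ whenever $(L_k)$ is a fan, $f$ is a frame of its axis $(x,y)$ oriented as in (L2), and $f_k$ is the frame of $L_k$ in $fU$.
\end{itemize}
The frames $f_k$ exist by Lemma \ref{lem:frames}(ii), and are unique because $U\cap A$ is trivial.

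Rules (R1) and (R2) have the following consequence. If $f$ and $fs$ are frames of two sides of a triangle, with $s\in U$, then
\begin{equation}\label{eq:corner}
s':=\phi(f)^{-1}\phi(fs)\quad\text{satisfies}\quad s'\in U\ \text{ and }\ s'\preceq s.
\end{equation}
Indeed, by Lemma \ref{lem:order}(i) we may exchange the two frames, and multiply both on the right by an element of $A$. This leaves three cases, according to the vertex that the two sides share:
$$\begin{array}{c|c|c|c|c}
\text{vertex}&f&fs&s&s'\\ \hline
x&f_P&f_Pu_P&u_P&\hat u_P\\
y&f_Pw&f_Pv_Pw&w^{-1}v_Pw&w^{-1}v_P'w\\
z&f_Pv_Pa_P&f_Pu_Pw&r_P&r_P'
\end{array}$$
The first is covered by Lemma \ref{lem:fold}, and the other two by Corollary \ref{cor:gauss}.

\begin{lem}\label{lem:exist}
A map $\phi$ obeying \emph{(R1)--(R3)} exists, and it is unique up to left multiplication by an element of $H_n$. Moreover, $f_k\to f$ in \emph{(R3)}.
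\end{lem}

\begin{proof}
Let $\Omega$ be a component of the complement of the axes. By (R1), $\phi$ is specified on a leaf by its value at one frame, which can be arbitrary. By (R2), its values on any one side of a triangle determine those on the other two. The triangles of $\Omega$ form a tree, so (R1) and (R2) have a solution on the leaves inside $\Omega$, unique up to left multiplication.

Now consider a fan in $\Omega$, with $\gamma$ and $p$ as in (L2) and $f,f_k$ as in (R3). The element $\rho(\gamma)f$ is another frame of $(x,y)$, so it equals $fd$ with $d\in A$. Since $fF^-$ is the attracting flag of $\rho(\gamma)$, we have $d_1<\dots<d_n$, and hence also $\hat d_1<\dots<\hat d_n$. So conjugation by $d$, or by $\hat d$, contracts $U$ to the identity at a geometric rate. The element $\rho(\gamma)f_kd^{-1}$ is a frame of $L_{k+p}$ lying in $fU$, and therefore
$$f_{k+p}=\rho(\gamma)f_kd^{-1}.$$
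This gives $f^{-1}f_{k+p}=d\,(f^{-1}f_k)\,d^{-1}$, and so $f_k\to f$.

Put $h_k=\phi(f_{k-1})^{-1}\phi(f_k)$, which lies in $U$ by \eqref{eq:corner}. By \eqref{eq:equiv}, this quotient does not change when both frames are multiplied on the left by $\rho(\gamma)$. With (R1) it follows that
\begin{equation}\label{eq:contract}
h_{k+p}=\hat d\,h_k\,\hat d^{-1}.
\end{equation}
Thus $h_k\to I$ geometrically, and $\phi(f_k)=\phi(f_0)h_1\cdots h_k$ converges in $H_n$. Replacing $f$ by $fa$ replaces $f_k$ by $f_ka$, so (R3) is compatible with (R1). The two rules extend $\phi$ uniquely to the axes bounding $\Omega$.

If $\Omega'$ is adjacent to $\Omega$, exactly one left translate of a solution on $\Omega'$ agrees with a given solution on $\Omega$ along their common axis. The components form a tree, so the lemma follows.
\end{proof}

Fix a triangle $P_0$ and normalize $\phi$ by $\phi(f_{P_0})=I$. By \eqref{eq:equiv}, the map $f\mapsto\phi(\rho(\gamma)f)$ obeys the same rules as $\phi$. Uniqueness therefore gives a homomorphism $j:\Gamma\to H_n$ with
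\begin{equation}\label{eq:j}
\phi(\rho(\gamma)f)=j(\gamma)\,\phi(f)\qquad\text{for all }\gamma\in\Gamma,\ f\in\mathcal{F}.
\end{equation}

\begin{lem}\label{lem:good}
For all $f,f'\in\mathcal{F}$ we have $\phi(f)^{-1}\phi(f')\preceq f^{-1}f'$.
\end{lem}

\begin{proof}
By (R1) and Lemma \ref{lem:order}(i), the assertion depends only on the unordered pair of leaves that underlie $f$ and $f'$. Call the pair \emph{good} if it holds. A leaf paired with itself is good, since $I\preceq I$. Two sides of a triangle form a good pair by \eqref{eq:corner}.

Suppose that $L'$ separates $L$ from $L''$, and that $\{L,L'\}$ and $\{L',L''\}$ are good. Orient the three leaves so that each is ahead of the previous one. Then Lemma \ref{lem:frames}(iii) and Lemma \ref{lem:order}(ii) show that $\{L,L''\}$ is good.

In particular, any two leaves $L_k,L_l$ of a fan form a good pair. Letting $l\to+\infty$ and using (R3) and $f_l\to f$, we see that $L_k$ and the axis form a good pair. By (L3) and the previous paragraph, every pair is good.
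\end{proof}

\begin{lem}\label{lem:hitchin}
The representation $j$ is Hitchin.
\end{lem}

\begin{proof}
Take a path $\rho_\theta$, $0\leq\theta\leq1$, from $\iota|_\Gamma$ to $\rho$. Carry out the construction for each $\rho_\theta$, with the same leaves, labels and base triangle, and call the result $j_\theta$.

Each endpoint of a leaf is the attracting point of an element of $\Gamma$, so its flag varies continuously with $\theta$. Hence so do $f_P,u_P,v_P,\hat u_P,v_P'$, and each axis has a frame that varies continuously. The value $j_\theta(\gamma)=\phi(f_{\gamma P_0})$ is reached from $\phi(f_{P_0})=I$ by finitely many applications of the rules. By \eqref{eq:contract}, the limits in (R3) are uniform in $\theta$. So $j_\theta$ is a continuous path of representations.

At $\theta=0$ the limit map is $\xi(g\infty)=\iota(g)F^+$. The frames are then the elements $\iota(g)a$, where $a\in A$ and $g\in\PSL_2(\R)$ takes $(\infty,0)$ to a leaf. Moreover $f_P=\iota(g_P)$, where $g_P$ takes $(\infty,0,1)$ to the vertices of $P$. The matrices $u_P$ and $v_P$ also lie in the image of $\iota$, so $\hat u_P=u_P$ and $v_P'=v_P$. Consequently $\iota(g)a\mapsto\iota(g)\hat a$ is well defined and obeys the three rules, so it is a left translate of $\phi$. It follows that $j_0(\gamma)=\iota(g_{P_0}^{-1}\gamma\,g_{P_0})$, which is $n$-Fuchsian. Hence $j=j_1$ is Hitchin.
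\end{proof}

\noindent It remains to put these lemmas together.

\begin{proof}[Proof of Theorem \ref{thm:norm}]
By Lemma \ref{lem:hitchin}, $j$ is a Hitchin representation with image in $H_n$. Apply Lemma \ref{lem:good} to $f=f_{P_0}$ and $f'=\rho(\gamma)f$. By \eqref{eq:j} it gives
$$j(\gamma)\preceq f^{-1}\rho(\gamma)f\qquad\text{for all }\gamma\in\Gamma.$$
Since $\lVert g^*\rVert=\lVert g^{-1}\rVert$ by \eqref{eq:star}, this implies the required inequality for the conjugate $f^{-1}\rho f$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $j$ be given by Theorem \ref{thm:norm}, so that $j\in\Hit_n(S)'$. Apply that theorem to $\gamma^k$, take $k$-th roots and let $k\to\infty$. Gelfand's formula yields
$$\varrho(j(\gamma))^2\leq\varrho(\rho(\gamma))\,\varrho(\rho(\gamma)^{-1}).$$
As $j(\gamma)\in H_n$, its inverse is conjugate to its transpose by \eqref{eq:star}. So the left side equals $\varrho(j(\gamma))\,\varrho(j(\gamma)^{-1})$. Taking logarithms gives $\ell^H_j(\gamma)\leq\ell^H_\rho(\gamma)$.
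\end{proof}

The construction also preserves the length of the geodesic $c$, which we were free to choose. In the notation of the proof of Lemma \ref{lem:exist}, $\rho(\gamma)$ is conjugate to $d$, and $j(\gamma)$ is conjugate to $\hat d$ by \eqref{eq:j} and (R1). Since $\hat d_n/\hat d_1=d_n/d_1$, we have $\ell^H_j(c)=\ell^H_\rho(c)$.

\end{document}
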